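# The exact exponent of parameter modulation over the Gaussian channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** A parameter in $[0,1]^d$ is sent over $n$ uses of a Gaussian channel. How fast can the $\alpha$-th moment of the estimation error decay? We give an explicit upper bound on the exponent and show that it is attained for $\alpha<d$ up to a critical signal-to-noise ratio. If a helper gives the receiver a sufficient finite number of bits, it is attained for every moment and every signal-to-noise ratio. Quantization followed by channel coding never attains it. For unlimited bandwidth we determine the exponent for all $\alpha$ and $d$, completing a theorem of Burnashev. The converse rests on a lower bound for the Rényi entropy of the channel output, proved by optimal transport.

## 1. Problem and results

A modulator maps $u\in[0,1]^d$ to $x(u)\in\mathbb R^n$ with $|x(u)|^2\le nS$. The receiver sees $Y=x(u)+G$, where $G\sim N(0,I_n)$, and outputs $L$ estimates. Define

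$$E_L=\limsup_{n\to\infty}-\frac1n\log\ \inf\ \sup_u\ \mathbb E\min_{l\le L}|\hat u_l(Y)-u|^\alpha ,$$

where the infimum is over modulators and receivers. Our lower bounds also hold for the lower limit. Logarithms are natural, and throughout

$$a=\alpha/d .$$

The case $L=1$ is the classical problem of Shannon and Kotel'nikov. General $L$ is equivalent to a helper who knows $u$ and the noise and sends one of $L$ symbols to the receiver. This is the receiver-side "cribbed helper" of Khina and Merhav [5].

### Previous results

Let $E(R)$ be the reliability function of the channel. Quantization followed by channel coding ("separation") gives

$$E_1\ge E_{\rm sep}:=\sup_R\min\{aR,E(R)\}.$$

Merhav [3] proved $E_1\le\inf_R\{aR+E(R)\}$. Weinberger and Merhav [4] gave two further converses for the Gaussian channel, and [5] extended the basic bounds to channels with a helper. These bounds meet only in limits such as $a\to0$ or $a\to\infty$. To my knowledge, the exponent was not known for any pair $0<a,S<\infty$.

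Weinberger and Merhav suggested that superposition coding might beat separation, but could not show it. Chung et al. [6] obtained gains from two layers on the binary symmetric channel at a prescribed resolution.

For unlimited bandwidth and $d=1$, Burnashev [1, 2] found the exponent when $\alpha\ge2$. His converse leaves a gap for $\alpha<2$; see [4].

### New results

For $v\ge1$ put

$$r_a(v)=\log v-\int_1^v\frac{2\sqrt a\,dt}{t^2+2\sqrt a\,t+1},\qquad s_a(v)=v^2-1+2\log v+2(a-1)r_a(v).$$

Both functions increase from $0$ to $\infty$. Let $v_a(S)$ solve $s_a(v)=S$, and set $R_a(S)=r_a(v_a(S))$.

**Theorem 1.** For all $\alpha,d,S,L$ we have $E_L\le aR_a(S)$. Moreover,

$$\boxed{E_L=aR_a(S)\quad\text{whenever}\quad \sqrt a\;v_a(S)\le L.}$$

For all $a,S>0$, separation falls short: $E_{\rm sep}<aR_a(S)$.

Since $s_a(v)\ge v^2-1$, equality holds whenever $a(1+S)\le L^2$. With no helper, the theorem gives the exact mean-square exponent for $d=3$, $S\le0.83$, for $d=10$, $S\le4.69$, and at any $S$ once $d\ge2(1+S)$. The condition plays the role of "above the critical rate" in channel coding.

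**Theorem 2.** Let $e(\gamma)$ be the optimal risk for $L=1$ under $|x(u)|^2\le\gamma$, with $n$ unrestricted. For all $\alpha$ and $d$,

$$\lim_{\gamma\to\infty}-\frac{\log e(\gamma)}\gamma=\begin{cases}\dfrac{a}{2(1+\sqrt a)^2},&a\le1,\\[2mm]\dfrac a{4(1+a)},&a\ge1.\end{cases}$$

**Theorem 3.** For all $\alpha,d,S$,

$$\frac a2\log\Big(1+\frac S{1+a}\Big)-4a\ \le\ E_1\ \le\ a\inf_{0<b\le a}R_b\Big(\frac{1+b}{1+a}S\Big)\ \le\ \frac a2\log\Big(1+\frac S{1+a}\Big).$$

In contrast, $E_{\rm sep}\le\frac a2(\log S-\log\log S)+O(1)$ as $S\to\infty$.

Thus separation is optimal with unlimited bandwidth. With limited bandwidth its loss is unbounded as $S\to\infty$, for every moment.

I do not determine $E_1$ exactly when $\sqrt a\,v_a(S)>1$. This range includes the band-limited scalar mean-square error, which Theorem 3 determines only up to an additive constant. Helpers of positive rate are not treated.

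## 2. Preliminaries

### Codes

A *code* consists of a finite set $W\subset\mathbb Z^d$, signals $x_w\in\mathbb R^n$, and a possibly randomized decoder that outputs a list of $L$ points, such that

$$\mathbb E_w\operatorname{dist}(w,\text{list})^\alpha\le1\qquad\text{for all }w\in W.$$

Subsets of codes are codes. We use two reductions.

**(R1)** A system with risk at most $\epsilon$ gives a code of size at least $\epsilon^{-1/a}$. Take $W=\{0,\dots,\lfloor\epsilon^{-1/\alpha}\rfloor\}^d$ and $x_w=x(\epsilon^{1/\alpha}w)$.

**(R2)** Suppose $M$ signals, labelled by distinct integers, admit a decoder with $\mathbb E_w\operatorname{dist}(w,\text{list})^a\le D$ for all $w$. Then there is a system with risk $O((1+D)M^{-a})$.

To see this, move each list entry to the nearest label, which at most doubles its error, and relabel the signals $1,\dots,M$ in order. Take a space-filling curve $H:[0,1]\to[0,1]^d$ with $|H(t)-H(t')|^d\le c|t-t'|$. Quantize a preimage of $u$ to $M$ levels, send it, and apply $H$ to the estimates.

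Let $d\lambda=(2\pi)^{-n/2}dy$. For $C\subset W$ put

$$f_C(y)=\sum_{w\in C}e^{-|y-x_w|^2/2},\qquad Z_C(\beta)=\int f_C^\beta\,d\lambda .$$

Then

$$\nabla^2\log f_C\succeq-I,\qquad |\nabla\log f_C|^2\le2\log(|C|/f_C).\tag{1}$$

The first inequality holds because $\log f_C+|y|^2/2$ is convex. For the second, put $q_w=e^{-|y-x_w|^2/2}/f_C$. By Jensen's inequality the left side is at most $\sum q_w|y-x_w|^2=-2\log f_C-2\sum q_w\log q_w$.

**Lemma 1 (splitting).** For each integer $K>L$ there is $c_K=c(K,d,\alpha)$ such that every code $C$ of size $m\ge c_K$ contains disjoint sets $C_1,\dots,C_K$, each of size at least $m/(4K)$, with the following properties.

1. Some rule outputs at most $L$ indices and, when any $w\in C_i$ is sent, omits $i$ with probability at most $c_Km^{-a}$.
2. If $f_*(y)$ is the $(L+1)$-th largest of the numbers $f_{C_i}(y)$, then $\int f_*\,d\lambda\le c_Km^{1-a}$.

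*Proof.* Tile $\mathbb R^d$ by a randomly shifted grid of cubes of side $D=\lfloor(m/4K)^{1/d}\rfloor$. Discard the points within $D/(4d)$ of the boundary of their cube. For some shift, at least $m/2$ points remain. Each cube holds at most $m/(4K)$ points, so we can greedily combine cubes into $K$ groups of sizes in $[m/4K,m/2K]$.

Output $i$ if a list point lies within $D/(4d)$ of $C_i$. Each list point produces at most one index, and Markov's inequality gives (1). Summing over $w$ gives

$$\int\sum_i\Pr(i\text{ omitted}\mid y)f_{C_i}(y)\,d\lambda\le c_Km^{1-a}.$$

The integrand is at least $f_*$. ∎

### The extremal curve

Fix $\kappa>0$. Regard $v$ and $s=s_{\kappa^2}(v)$ as functions of $r=r_{\kappa^2}(v)$, and put $p=v+\kappa$ and $B=v-1/v$. Differentiation in $r$ gives

$$v'=v+\frac{2\kappa v^2}{1+v^2},\qquad s'=2p^2,\qquad B'=2p-B.\tag{2}$$

Hence $v\ge e^r$, the function $pe^{-r}$ increases strictly from $1+\kappa$, and

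$$s(r)=\int_0^r2p(u)^2du,\qquad B(r)=\int_0^r2p(u)e^{u-r}du.\tag{3}$$

For $0<\beta\le1$ define

$$A_r(V)=V^2-2B(r)V+s(r),\qquad \Lambda(r,\beta)=\max_{V>0}\Big\{\log V+\frac12-\frac\beta2A_r(V)\Big\}.$$

Since $(s-B^2)'=2(p-B)^2$, we have $A_r\ge0$. The maximizer satisfies $\beta V(V-B)=1$. Writing it as $V=v+\theta$, we get

$$\theta\ge0,\qquad 1/\beta=(v+\theta)(1/v+\theta)\ge(1+\theta)^2.\tag{4}$$

Substitution and the envelope theorem give

$$\Lambda(0,\beta)=-\tfrac12\log\beta,\qquad\Lambda(r,1)=(1-\kappa^2)r,\qquad\partial_r\Lambda=1-\beta(\theta-\kappa)^2.\tag{5}$$

For the last identity, note that $1-\partial_r\Lambda=\beta\{V^2-(B+B')V+s'/2\}=\beta(V-p)^2$.

### Two standard tools

**Concentration** [10]. If a probability density $e^{-U}$ has $\nabla^2U\succeq\beta I$ and $F$ is 1-Lipschitz, then $\mathbb Ee^{u(F-\mathbb EF)}\le e^{u^2/(2\beta)}$ for all real $u$.

**Caffarelli's contraction theorem** [8]. Suppose a smooth probability density $e^{-U}$ on $\mathbb R^n$ has finite second moment and $\nabla^2U\preceq\beta I$. Then its Brenier map to $N(0,I)$, which is the gradient of a convex function, is $\sqrt\beta$-Lipschitz. The change-of-variables equation holds almost everywhere [9].

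## 3. The converse

The main step is a lower bound on $Z_C(\beta)$. It needs no power constraint.

**Proposition 2.** Fix $0<\kappa<\sqrt a$, $\beta_0\in(0,1)$ and $R<\infty$. Uniformly over codes $C$ in $\mathbb R^n$ of size $e^{nr}$ with $r\le R$, and over $\beta\in[\beta_0,1)$,

$$\log Z_C(\beta)\ge n\Lambda(r,\beta)-o(n).$$

We choose a worst violator and show that the functions $f_{C_i}$ of its parts overlap. A transport map then moves this overlap to a region where it contradicts Lemma 1.

*Proof.* Define the deficit

$$\Delta(C,\beta)=\frac{n\Lambda(\frac1n\log|C|,\beta)-\log Z_C(\beta)}{1-\beta}.$$

Concavity of $z^\beta$ gives $Z_C(\beta)\ge|C|^\beta\beta^{-n/2}$. By (5), it follows that $\Delta\le\log|C|$. By (4) and (5), there is $\beta_1<1$ such that $\partial_r\Lambda\le\beta$ for all $r$ whenever $\beta\ge\beta_1$. For such $\beta$ we have $\Delta\le0$.

Suppose the proposition fails. Then for some $\varepsilon\in(0,1)$ and infinitely many $n$, some code has $\Delta-\varepsilon\log|C|>\varepsilon n$. Among its nonempty subsets and all $\beta\in[\beta_0,1)$, choose $(C,\beta)$ maximizing $\Delta(C,\beta)-\varepsilon\log|C|$. Necessarily $\beta\le\beta_1$. Write

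$$m=|C|=e^{nr},\quad f=f_C,\quad Z=Z_C(\beta),\quad \eta=\Delta(C,\beta)/n,\quad d\nu=f^\beta d\lambda/Z.$$

Let $V=v+\theta$ be the maximizer in $\Lambda=\Lambda(r,\beta)$, and put $A=A_r(V)$ and $t=A/2-\eta$. We have $\varepsilon\le\eta\le r\le R$. So these parameters stay in a compact set, and $r+t\ge0$.

Let $C'\subset C$ have size $m'\ge1$, and let $0\le h<1-\beta$. Maximality gives $\Delta(C',\beta+h)\le n\eta-\varepsilon\log(m/m')$. Also $\partial_r\Lambda\le1$ and $\Lambda(r,\beta+h)\ge\Lambda-hA/2$. Together these yield

$$\log Z_{C'}(\beta+h)\ge\log Z-hnt-\big[1-\varepsilon(1-\beta-h)\big]\log\frac m{m'}.\tag{6}$$

**Step 1: $\log f\ge-nt-o(n)$ with $\nu$-probability tending to one.**

Otherwise there are $\zeta,\omega>0$ such that $H=\{\log f\le-n(t+\zeta)\}$ has $\nu(H)\ge\omega$ along a subsequence. For $w\in C'\subset C$ define

$$d\mu_w^{C'}=e^{-|y-x_w|^2/2}f_{C'}^{\beta-1}\,d\lambda ,$$

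and let $z_w(C')$ be its total mass. These measures sum over $w$ to $f_{C'}^\beta d\lambda$, and each increases when $C'$ shrinks. By (1), the Hessian of each negative log-density is at least $\beta I$. Concavity of $z^\beta$ gives

$$Z_{C'}(\beta)-Z_{C'\setminus\{w\}}(\beta)\ge\beta z_w(C').\tag{7}$$

By (6), $Z_{C\setminus\{w\}}(\beta)\ge(1-1/m)Z$. So (7) gives $z_w(C)\le Z/(\beta m)$ for every $w$. Let

$$C_0=\{w:\mu_w^C(H)\ge\omega Z/(2m)\}.$$

Its members carry total mass at least $\omega Z/2$, so $|C_0|\ge\beta\omega m/2$.

Starting from $C_0$, repeatedly delete any $w$ whose mass relative to the current set exceeds $2Z/(\beta|C_0|)$. By (7), fewer than $|C_0|/2$ deletions occur. The remaining set $C'$ has $m/|C'|=O(1)$. For each $w\in C'$, the normalization of $\mu_w^{C'}$ gives $H$ probability at least $\beta^2\omega^2/8$.

By (1), $F=\sqrt{2\log(m/f)}$ is 1-Lipschitz. On $H$ it is at least $F_0=\sqrt{2n(r+t+\zeta)}$. Under each of the normalized measures, concentration therefore gives $\mathbb EF\ge F_0-O(1)$.

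Take $h=n^{-1/2}$, so that $hF_0=O(1)$. Using $F^2\ge F_0^2+2F_0(F-F_0)$ and concentration again,

$$\mathbb Ef^h\le m^he^{-hF_0^2/2}\,\mathbb Ee^{-hF_0(F-F_0)}\le e^{-\sqrt n(t+\zeta)+O(1)}.$$

Since $f_{C'}\le f$, summing over $w$ gives $Z_{C'}(\beta+h)\le Ze^{-\sqrt n(t+\zeta)+O(1)}$. But (6) gives $Z_{C'}(\beta+h)\ge Ze^{-\sqrt n\,t-O(1)}$, a contradiction.

**Step 2: the parts of $C$ overlap under $\nu$.**

Fix $K$ with $K^{\varepsilon(1-\beta_1)}\ge4(L+1)$. Apply Lemma 1 and write $f_i=f_{C_i}$. By (6) with $h=0$,

$$\sum_iZ_{C_i}(\beta)\ge K(4K)^{-1+\varepsilon(1-\beta_1)}Z\ge(L+1)Z.$$

Pointwise, $\sum_if_i^\beta\le Lf^\beta+Kf_*^\beta$. Hence $\int(f_*/f)^\beta d\nu\ge1/K$. As $f_*\le f$, the set

$$\Omega_0=\{(f_*/f)^\beta\ge1/(2K)\}$$

has $\nu(\Omega_0)\ge1/(2K)$.

**Step 3: transporting the overlap.**

Let $T$ be the Brenier map from $\nu$ to $N(0,I)$. By (1) and Caffarelli's theorem, almost everywhere

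$$0\prec\nabla T\preceq\sqrt\beta\,I,\qquad f^\beta/Z=e^{-|T|^2/2}\det\nabla T.\tag{8}$$

Put $\delta_i=\operatorname{div}T+\beta\langle\nabla\log f_i,T\rangle$. Two integrations by parts give

$$\int\delta_i^2f_i^\beta\,d\lambda=\int\Big[\operatorname{tr}\big((\nabla T)^2\big)-\beta\langle T,(\nabla^2\log f_i)T\rangle\Big]f_i^\beta\,d\lambda\le2\beta nZ.$$

The identity extends from smooth to Lipschitz $T$ by mollification, because $f_i$ has Gaussian tails and $\nabla^2\log f_i$ is bounded. The inequality uses (1), (8), $f_i\le f$ and $\int|T|^2d\nu=n$. Consequently,

$$\nu\{|\delta_i|>n^{3/4},\ f_i^\beta\ge f^\beta/(2K)\}\le4Kn^{-1/2}.$$

We may therefore choose $\Omega\subset\Omega_0$ with $\nu(\Omega)\ge1/(4K)$ on which, uniformly,

- $\log f\ge-nt-o(n)$;
- $|T|^2=n+o(n)$;
- $\delta_i=o(n)$ for the indices of the $L+1$ largest $f_i$.

Let $\Phi(y)=y-\theta T(y)$. By (4), $\theta\sqrt\beta<1$, so $\Phi$ is injective. For $y\in\Omega$ and each of these $L+1$ indices, (1) gives

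$$\log f_i(\Phi(y))\ge\log f_i-\theta\langle\nabla\log f_i,T\rangle-\frac{\theta^2|T|^2}2\ge\log f+\frac\theta\beta\operatorname{div}T-\frac{n\theta^2}2-o(n).$$

The same lower bound thus holds for $\log f_*(\Phi(y))$.

Let $\sigma_1,\dots,\sigma_n$ be the eigenvalues of $\nabla T$, and put $g(\sigma)=\theta\sigma/\beta+\log(1-\theta\sigma)$. The area formula for $\Phi$ gives

$$\int f_*\,d\lambda\ge e^{-n\theta^2/2-o(n)}\int_\Omega f\,e^{\sum_jg(\sigma_j)}\,d\lambda.\tag{9}$$

On $(0,\sqrt\beta]$, (4) gives $1-\theta\sigma\ge\sqrt\beta$. Hence

$$g'=\theta\Big(\frac1\beta-\frac1{1-\theta\sigma}\Big)\ge0,\qquad(\sigma g')'=\theta\Big(\frac1\beta-\frac1{(1-\theta\sigma)^2}\Big)\ge0.$$

So $g$ is nondecreasing and convex as a function of $\log\sigma$. On $\Omega$, equation (8) and $\log Z=n\Lambda-(1-\beta)n\eta$ give

$$\frac1n\sum_j\log\sigma_j\ge-\beta t-\Lambda+(1-\beta)\eta+\frac12-o(1)=\eta-\log V-o(1).$$

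Since $\eta\ge0$ and $1/V\le\sqrt\beta$, Jensen's inequality yields

$$\frac1n\sum_jg(\sigma_j)\ge g(1/V)-o(1)=\theta(V-B)+\log\frac vV-o(1).$$

Finally,

$$\int_\Omega f\,d\lambda=Z\int_\Omega f^{1-\beta}d\nu\ge\exp\Big\{n\Big(\log V+\frac12-\frac A2\Big)-o(n)\Big\}.$$

Insert both estimates in (9) and use $A-2\theta(V-B)+\theta^2=A_r(v)$. This gives

$$\frac1n\log\int f_*\,d\lambda\ge\log v+\frac12-\frac{A_r(v)}2-o(1)=(1-\kappa^2)r-o(1).$$

Lemma 1 bounds the left side by $(1-a)r+o(1)$. As $\kappa^2<a$ and $r\ge\varepsilon$, this is a contradiction. ∎

**Proposition 3.** If codes of size $\lceil e^{nR}\rceil$ with $|x_w|^2\le nS$ exist for infinitely many $n$, then $R\le R_a(S)$.

*Proof.* Assume $R>0$. Fix $\kappa<\sqrt a$ and evaluate $v,B,s$ at $r=R$. Apply Lemma 1 with $K=L+1$. Put $M_i(y)=\max_{w\in C_i}\langle x_w,y\rangle$, which is $\sqrt{nS}$-Lipschitz.

Since $f_{C_i}(y)\le|C_i|e^{-|y|^2/2+M_i(y)}$, concentration gives

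$$Z_{C_i}(\beta)\le|C_i|^\beta\beta^{-n/2}\exp\big(\sqrt\beta\,\mathbb EM_i(G)+\beta nS/2\big).$$

The choice $V=\beta^{-1/2}$ gives $\Lambda(R,\beta)\ge-\frac12\log\beta+\sqrt\beta B-\beta s/2$. Apply Proposition 2, let $n\to\infty$, and then let $\beta\to0$. We obtain $\mathbb EM_i(G)\ge nB-o(n)$.

By concentration, with probability tending to one, $|G|^2=n+o(n)$ and $M_i(G)\ge nB-o(n)$ for every $i$. Therefore

$$\int\min_if_{C_i}\,d\lambda=v^n\,\mathbb E\Big[e^{|G|^2/2}\min_if_{C_i}(vG)\Big]\ge\exp\Big\{n\Big(\log v+\frac{1-v^2-S}2+vB\Big)-o(n)\Big\}.$$

By (5), the coefficient of $n$ equals $(1-\kappa^2)R+(s-S)/2$. By Lemma 1 it is at most $(1-a)R$. Hence $s\le S$. Now let $\kappa\uparrow\sqrt a$. ∎

With (R1), this proves $E_L\le aR_a(S)$.

## 4. Achievability

We use superposition coding with many thin layers. The decoder uses scores of maximum-mutual-information type, in the spirit of [11].

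Set $\kappa=\sqrt a$, assume $\kappa v_a(S)\le L$, and fix $0<R<R_a(S)$. Then $s(R)<S$ and $\kappa v(R)<L$. For a large fixed integer $K$ put

$$r_j=jR/K,\qquad P_j=s(r_j)-s(r_{j-1}),\qquad N=\lfloor e^{nR/K}\rfloor.$$

**Signals.** Take an $N$-ary tree whose root has children at level $K$ and whose leaves are at level $1$. Give each level-$j$ node an independent $N(0,P_jI_n)$ vector. The signal of a leaf is the sum of the vectors on its path. Number the leaves lexicographically.

**Scores.** For a node $z$ at level $k$, let $y_z$ be $Y$ minus the vectors of its strict ancestors. A downward path from $z$ to level $j+1$, where $0\le j<k$, has score

$$\log\frac{|y_z|}{\operatorname{dist}(y_z,\text{span of the path's vectors})}-(r_k-r_j).$$

The score of $z$ is the largest score of such a path.

**Decoder.** A node is *live* if it and all its non-root ancestors have positive score. The *heir* of a node is its live child of highest score, if it has one. The *line* of a node is the path that starts there and follows heirs as far as possible.

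Start with the line of the root. Then, up to $L-1$ times, take the highest-scoring live node outside the current tree whose parent is inside, and add its line. Output one leaf at or below the end of each line.

Fix the transmitted leaf $w$. Let $t_k$ be the largest score among sub-paths of the true path that start at level $k$. It depends only on the true vectors and the noise. Write $t^+=\max(t,0)$.

**Lemma 4.** Conditionally on the true vectors and the noise,

$$\mathbb E\operatorname{dist}(w,\text{list})^a\le e^{o(n)}\sum_{k=1}^K\exp\{nar_k-L(n-2K)t_k^+\}.$$

*Proof.* The squared sine of the angle between a fixed vector and a uniformly random $2K$-dimensional subspace has law $\mathrm{Beta}(\frac{n-2K}2,K)$. It is at most $e^{-2u}$ with probability at most $n^Ke^{-(n-2K)u}$.

Below a given parent there are at most $e^{n(r_k-r_j)}$ paths from level $k$ to level $j+1$. So, among paths whose vectors are independent of everything conditioned on, the expected number below that parent with score at least $\tau\ge0$ is at most

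$$e^{-(n-2K)\tau+o(n)}.\tag{10}$$

Suppose the first true node missing from the decoder's tree is $z$, at level $k$. Some output leaf lies below its parent, so the loss is at most $e^{nar_k}$. Let $t=\min_{k'\ge k}t_{k'}$. It suffices to bound the probability of this event by $e^{-L(n-2K)t^++o(n)}$, and we may assume $t>0$.

At every step of the decoder, a true node of score at least $t$ was available. So $L-1$ lines were added, each starting at a node of score at least $t$. Adjoin $z$ to the decoder's tree. The resulting tree has $L+1$ leaves. Every child of a branching node in it has score at least $t$, since an heir scores at least as much as its siblings.

Mark the true path, and visit the nodes of this tree from the top down. Whenever a node is unmarked, mark a path that attains its score. These paths are disjoint, have positive scores, and number at most $KL$. Each hangs from a previously marked node.

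At a branching node with $j$ children, at least $j-1$ children start new paths. Thus at least $L$ of the marked paths have score at least $t$. Take a union bound over such sequences of paths. There are boundedly many choices of parent at each step, and (10) applies successively. This gives the required bound. ∎

Call a leaf *typical* if the Gram matrix of its $K$ vectors, divided by $n$, is entrywise within $n^{-1/4}$ of $\operatorname{diag}(P_j)$. This has probability tending to one. Typical leaves obey the power constraint for large $n$.

Condition on typical true vectors $x_1,\dots,x_K$, and fix $k$. Apply Gram–Schmidt to $x_k,\dots,x_1$, in that order. Let $\sqrt n\,b_k,\dots,\sqrt n\,b_1$ be the resulting coordinates of $\sum_{j\le k}x_j+G$, and let $nV_0$ be the squared norm of its orthogonal remainder. With $V_j=V_0+\sum_{i\le j}b_i^2$,

$$t_k=\max_{0\le j<k}\Big\{\frac12\log\frac{V_k}{V_j}-(r_k-r_j)\Big\}.$$

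Here $b_j\sim N(\sqrt{P_j}+o(1),1/n)$ and $nV_0\sim\chi^2_{n-k}$ are independent. So $(b,V_0)$ satisfies a large deviation principle with rate function

$$D(b,V_0)=\frac12\sum_{j\le k}(b_j-\sqrt{P_j})^2+\frac12(V_0-1-\log V_0).$$

**Lemma 5.** There are numbers $\rho_k\ge0$ and $D_k$ such that $D+\rho_kt_k\ge D_k$ for all $(b,V_0)$. As $K\to\infty$, uniformly in $k$,

$$D_k=ar_k+o(1),\qquad\rho_k=\kappa v(r_k)+o(1).$$

*Proof.* Put

$$\omega_j=e^{2(r_j-r_k)},\quad c_0=0,\quad c_j=\sqrt{\frac{P_j}{\omega_j-\omega_{j-1}}},\quad\hat B=\sum_{j=1}^kc_j(\omega_j-\omega_{j-1}).$$

The number $c_j^2$ is a weighted average of $p(r)^2e^{2(r_k-r)}$ over $[r_{j-1},r_j]$. Hence $c_j$ increases with $j$, $c_1\ge e^{r_k}$, and $c_k=p(r_k)+o(1)$. By (3), $\hat B=B(r_k)+o(1)$, and Cauchy–Schwarz gives $\hat B\ge B(r_k)$.

Define $\hat v>0$ by $\hat v-1/\hat v=\hat B$, so that $\hat v\ge e^{r_k}$. Set

$$V_j^*=\hat v^2\omega_j,\qquad b_j^*=\frac{\hat v\sqrt{P_j}}{c_j},\qquad\pi_j=\hat v(c_{j+1}-c_j)\omega_j-\mathbf 1_{j=0}\quad(0\le j<k).$$

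Then $V_j^*-V_{j-1}^*=(b_j^*)^2$ and all $\pi_j\ge0$. Summation by parts gives

$$\rho_k:=\sum_j\pi_j=\hat v(c_k-\hat B)-1=\hat v(c_k-\hat v)=\kappa v(r_k)+o(1).$$

Let $\xi\sim N(0,I_k)$ and consider the scalar channel $q(\cdot|\xi)=N(\langle b,\xi\rangle,V_0)$. Write $q^*$ for the channel with starred parameters, and $q^\circ$ for the one with $b_j=\sqrt{P_j}$ and $V_0=1$. Then $D(b,V_0)$ is the conditional relative entropy of $q$ with respect to $q^\circ$. Also $I(\xi_{>j};y)=\frac12\log(V_k/V_j)$ under $q$. Nonnegativity of relative entropy gives

$$D+\sum_j\frac{\pi_j}2\log\frac{V_k}{V_j}\ge\mathbb E_q\Big[\log\frac{q^*(y|\xi)}{q^\circ(y|\xi)}+\sum_j\pi_j\log\frac{q^*(y|\xi_{>j})}{q^*(y)}\Big],$$

with equality for $q=q^*$.

The bracket is a constant plus a quadratic form in $(y,\xi)$. We have $\sum_{j<i}(\pi_j+\mathbf 1_{j=0})/V_j^*=c_i/\hat v$. So the coefficients of $y^2/2$ and $y\xi_i$ are

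$$1+\frac{\rho_k}{\hat v^2}-\frac{c_k}{\hat v}=0,\qquad\frac{b_i^*c_i}{\hat v}-\sqrt{P_i}=0.$$

The expectation therefore does not depend on $q$. Since $\frac12\log(V_k^*/V_j^*)=r_k-r_j$, we get $D+\rho_kt_k\ge D_k:=D(b^*,V_0^*)$. Finally,

$$D_k=r_k+\frac{s(r_k)+\hat v^2-1}2-\hat v\hat B-\log\hat v=r_k-\Lambda(r_k,1)+o(1)=ar_k+o(1).\qquad∎$$

Given $\varepsilon>0$, choose $K$ so that $\rho_k<L$ and $D_k>ar_k-\varepsilon$ for all $k$. By Lemmas 4 and 5 and Varadhan's lemma, a typical leaf has expected loss at most $e^{n\varepsilon}$ for large $n$. By Markov's inequality, for some realization of the tree at least half the leaves are typical and have loss at most $4e^{n\varepsilon}$.

Now (R2) gives $E_L\ge aR-\varepsilon$. Letting $\varepsilon\downarrow0$ and $R\uparrow R_a(S)$ proves the equality in Theorem 1.

### Separation falls short

Let $\psi(B)=\max_{V>0}\{\log V+\frac12-\frac12V^2+BV\}$, which is strictly increasing. For rates below capacity, Shannon's sphere-packing bound [7] reads

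$$E(R)\le E_{\rm sp}(R)=\frac S2+R-\psi\Big(\sqrt{S(1-e^{-2R})}\Big).\tag{11}$$

Take $R=R_a(S)$. By (3) and $p\ge(1+\sqrt a)e^r$,

$$R_a(S)\le\frac12\log\Big(1+\frac S{(1+\sqrt a)^2}\Big),\tag{12}$$

so (11) applies. Since $pe^{-r}$ is not constant, Cauchy–Schwarz in (3) is strict: $B(R)<\sqrt{S(1-e^{-2R})}$. By (5), $\psi(B(R))=S/2+(1-a)R$. Thus $E_{\rm sp}(R)<aR$.

By continuity, some $R'<R$ has $E_{\rm sp}(R')<aR$. Since $E$ is nonincreasing,

$$E_{\rm sep}\le\max\{aR',E_{\rm sp}(R')\}<aR.$$

This completes the proof of Theorem 1. ∎

## 5. Unlimited bandwidth

For $d=1$, quantization and orthogonal signals attain the exponent in Theorem 2; see [1] and [5, Corollary V.1]. The space-filling curve in (R2) gives general $d$.

The converse needs estimates that do not depend on $n$. We combine a change of measure with Duncan's causal filter [12].

**Lemma 6.** Fix $\rho,\varepsilon>0$ and put $b=1/(1+\rho)$. Let $w$ be uniform on at most $m$ messages, and let $X=x_w$. Suppose a function of $w$ can be guessed from $X+G$ with error probability $P_e$. Then it can be guessed from $bX+G$ with error probability at most

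$$m^{\rho^2+\varepsilon}P_e+O_{\rho,\varepsilon}(1/\log m).$$

*Proof.* Under a measure $\mathbb Q$, let $\xi_t=bXt+\mathsf B_t$ for $0\le t\le1$, where $\mathsf B$ is a Brownian motion independent of $w$. Put

$$\hat X_t=\mathbb E[X\mid\xi_{\le t}],\qquad J=\int_0^1|X-\hat X_t|^2dt,\qquad \mathsf N=\int_0^1\langle X-\hat X_t,d\mathsf B_t\rangle.$$

By Itô's formula, the final posterior probability of the true message is its prior probability times $e^{b\mathsf N+b^2J/2}$. Hence $b\mathsf N+b^2J/2\le\log m$. In particular, $\mathbb E\mathsf N^2=\mathbb EJ\le2b^{-2}\log m$.

Let $Y=\xi_1+(1-b)\int_0^1\hat X_t\,dt$, and define

$$d\mathbb P/d\mathbb Q=\exp\{(1-b)\mathsf N-(1-b)^2J/2\}.$$

The integrands are bounded, so Girsanov's theorem applies. Under $\mathbb P$, the law of $w$ is unchanged and $Y-X$ is a standard Gaussian vector independent of $w$.

We have $\log(d\mathbb Q/d\mathbb P)\le\rho^2\log m+O(|\mathsf N|)$. By Chebyshev's inequality, this is at most $(\rho^2+\varepsilon)\log m$ outside a set of $\mathbb Q$-probability $O(1/\log m)$. So the given rule, applied to $Y$, has the stated error under $\mathbb Q$. Finally, $Y$ is a function of the path $\xi$, for which $\xi_1$ is a sufficient statistic. ∎

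Take a code with $L=1$, size $M$ and energy at most $\gamma$. Fix $\rho<\sqrt a$ and $K$. Apply Lemma 1 recursively, trimming each part to size $\lceil m/4K\rceil$, until the size falls below a large constant $m_0$. Keep one message from each final part. This gives a complete $K$-ary tree of depth at least $\log(M/m_0)/\log(4K)$.

Let $w$ be uniform on its leaves. By Lemmas 1 and 6, given any node on the path of $w$, the next node can be guessed from $bx_w+G$. The error probability is arbitrarily small if $m_0$ is large. Fano's inequality and the chain rule give

$$(\log K-1)\frac{\log(M/m_0)}{\log(4K)}\le I(w;bx_w+G)\le\frac{b^2\gamma}2.$$

Let $M\to\infty$, then $K\to\infty$ and $\rho\uparrow\sqrt a$. We obtain

$$\log M\le(1+o(1))\frac{\gamma}{2(1+\sqrt a)^2}.\tag{13}$$

With (R1), this proves Theorem 2 for $a\le1$.

For $a>1$ we split the observation in two, as in the straight-line bound of [13].

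**Lemma 7.** Let $0<a'<a$ and $\tau=(1+a')/(1+a)$. Suppose the signals $x_w$ form a code with $L=1$ on a grid $\{0,\dots,q\}^d$ of size $M$. Then $M/(\log M)^{O(1)}$ of the signals $\sqrt\tau x_w$, suitably relabelled, form a code for the moment $\alpha'=a'd$.

*Proof.* Take $w$ uniform, and let $Y_1=\sqrt\tau x_w+G_1$ and $Y_2=\sqrt{1-\tau}\,x_w+G_2$ with independent noises. Apply the original decoder to $\sqrt\tau Y_1+\sqrt{1-\tau}\,Y_2$, obtaining $\hat w$. Independently draw $w'$ from the posterior given $Y_1$.

For $D=1,2,4,\dots$, put $m=D^d$ and consider the event $D\le|w-w'|<2D$. Split it into two parts.

*The part where $|x_w-x_{w'}|^2>8(1+a)\log m$.* If $p_i$ is the density of $Y_1$ given $w=i$, then for $j\ne i$,

$$\Pr(w'=j\mid w=i)\le\int\frac{p_ip_j}{p_i+p_j}\le e^{-\tau|x_i-x_j|^2/8}.$$

There are $O(m)$ candidates $j$, so this part has probability $O(m^{-a'})$.

*The remaining part.* Given $Y_1$ and the unordered pair $\{w,w'\}$, both members are equally likely to be $w$. Let $Q$ be the Gaussian tail function. Any test between them based on $Y_2$ errs with probability at least

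$$Q\big(\sqrt{2(a-a')\log m}\big)\ge c\,m^{a'-a}/\sqrt{1+\log m}.$$

The test that chooses the member nearer to $\hat w$ errs only if $|\hat w-w|\ge D/2$. That event has probability $O(m^{-a})$. So this part has probability $O(m^{-a'}\sqrt{1+\log m})$.

Summing over $D$ gives $\mathbb E|w'-w|^{\alpha'}=O(\log^{3/2}M)$. Use $w'$ as the new decoder, and keep the better half of the messages. Among them, keep the most populated coset of $k\mathbb Z^d$, for a sufficiently large integer $k=(\log M)^{O(1)}$. Translating and dividing labels and estimates by $k$ gives a code. ∎

For $a>1$, take $a'=1$ and apply (13) to the new code. This gives

$$\log M\le(1+o(1))\frac{\tau\gamma}8=(1+o(1))\frac\gamma{4(1+a)},$$

which proves Theorem 2. ∎

## 6. Proof of Theorem 3

**Upper bounds.** The bounds on $E_1$ follow from (R1), Lemma 7, Proposition 3 and (12).

For separation, let $\sigma^2=\frac a2\log S$ and $R'=\frac12\log(1+S/\sigma^2)$. Choosing $V=\sqrt{S+\sigma^2}$ in the definition of $\psi$, (11) gives, for large $S$,

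$$E_{\rm sp}(R')\le\tfrac12(\sigma^2-1-\log\sigma^2)\le\tfrac a4\log S.$$

Hence $E_{\rm sep}\le\max\{aR',E_{\rm sp}(R')\}=\frac a2(\log S-\log\log S)+O(1)$.

**Lower bound.** We order a sphere packing so that nearby signals get nearby labels. The method is that of Ramsey partitions [14].

Measure distances in units of $\sqrt{24(1+a)n}$. A maximal 1-separated subset $\mathcal X$ of the ball of admissible signals has size at least $(S/(24(1+a)))^{n/2}$.

Independently for each $k\ge1$, draw an infinite sequence of uniform centres in a sufficiently large ball. Assign each point of $\mathcal X$ to the first centre within distance $4^k$. Call $x$ *safe at scale $k$* if the first centre within $4^k+2^k$ of $x$ lies within $4^k-2^k$ of $x$. In that case all points within $2^k$ of $x$ are assigned to the same centre as $x$.

A point is safe at every scale with probability

$$\prod_{k\ge1}\Big(\frac{2^k-1}{2^k+1}\Big)^n\ge\Big(\frac7{51}\cdot\frac78\Big)^n\ge9^{-n}.$$

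Fix a realization with at least $9^{-n}|\mathcal X|$ such points, and keep only those.

Write $x\sim_kx'$ if the two points share a centre at every scale $j\ge k$. These partitions are nested, so we can number the points to make every class an interval. By volume, a class of $\sim_k$ has at most $(2\cdot4^k+1)^n\le9^{kn}$ points.

Thus at most $9^{kn}$ kept points lie at distance in $[2^{k-1},2^k)$ from $x$, and their labels differ from that of $x$ by at most $9^{kn}$. For nearest-neighbour decoding, the union bound gives

$$\mathbb E_w|\hat w-w|^a\le\sum_{k\ge1}9^{(1+a)kn}e^{-3(1+a)4^{k-1}n}\le1.$$

By (R2), $E_1\ge\frac a2\log\frac S{1944(1+a)}$. Together with $E_1\ge0$ and $\frac12\log1945<4$, this gives the lower bound. ∎
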